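\documentclass[11pt]{article}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dens}[1]{\langle #1\rangle}
\newcommand{\Mopt}{M_{\mathrm{opt}}}
\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Uniqueness of optimal matchings under size priority\\ on unimodular graphs}
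\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Put i.i.d.\ atomless weights on the edges of a unimodular random graph. An \emph{optimal matching} is a unimodular matching of largest density which, under this constraint, has largest mean weight. Its law was known to be unique on a class of Bienaym\'e-Galton-Watson trees, where the problem is solved by message passing.

We treat all unimodular graphs of finite mean degree. Erase the edges that no matching of largest density uses. On each remaining component, two optimal matchings differ by at most one bi-infinite path, and they coincide if the component is non-amenable or has an unmatched vertex. In particular, the maximum weight perfect matching of a non-amenable Cayley graph is almost surely unique and is a factor of the weights. On unimodular trees we obtain a necessary and sufficient condition for uniqueness. It does not involve the weights, and it holds for every unimodular Bienaym\'e-Galton-Watson tree other than $\Z$. We also deduce the local convergence of maximum weight perfect matchings on regular expanders, with or without short cycles. The proof combines an invariant version of Edmonds' polytope theorem with Foster's identity for a nonlinear electrical network.
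\end{abstract}

\paragraph{Mathematics Subject Classification:} 05C70, 05C80, 60C05, 60K35.

\tableofcontents

\section{Introduction and main results}

A matching of a graph is a set of edges no two of which meet. The largest size of a matching in a sparse graph is well understood. Karp and Sipser~\cite{KS} computed it for Erd\H{o}s-R\'enyi graphs, and Bordenave, Lelarge and Salez~\cite{BLS} expressed it through the local limit. Many matchings reach this size. Enriquez, Liu, M\'enard and Perchet~\cite{ELMP2} proposed to select one of them by drawing i.i.d.\ edge weights and taking the heaviest. When perfect matchings exist, this is the ground state of the random dimer model. They proved that the corresponding infinite object is unique in law on a class of unimodular Bienaym\'e-Galton-Watson (UBGW) trees. Their proof follows Aldous' objective method~\cite{Aldous}, and needs both the absence of cycles and the independence of branches.

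More is known when the weight is maximised with no constraint on the size. We refer to~\cite{GNS,ELMP1,KL} for UBGW trees, to Lam and Sen~\cite{LS} for exponential weights on trees of bounded degree and on subcubic graphs, and to Krishnan and Ray~\cite{KR} for $\Z^d$. In that problem a modification of the matching can be stopped anywhere at bounded cost, by leaving a vertex unmatched. Size priority forbids this, and uniqueness can then fail: both perfect matchings of $\Z$ are optimal, whatever the weights. We show that on a general unimodular graph, uniqueness can only fail as it does on $\Z$, along a single isolated path.

\subsection{Optimal matchings on unimodular graphs}

Throughout the paper, $(G,o)$ is a unimodular random graph with $\E[\deg(o)]<\infty$. Given $G$, the edge weights $w(e)$ are i.i.d.\ with an atomless law $\omega$ on $\mathbb R$ of finite mean. A random matching $M$ is \emph{unimodular} if $(G,o,w,M)$ is. It is not required to be a function of $(G,w)$. Its performance is
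\[
\perf(M)=\Big(\P(o\text{ is matched by }M),\ \E\sum_{e\ni o}w(e)\one_{e\in M}\Big).
\]
A unimodular matching is \emph{maximum} if it maximises the first coordinate, and \emph{optimal} if it maximises the pair in lexicographic order.

Some edges of $G$ may be used by no maximum matching. Following~\cite{ELMP2} we call them \emph{blocking}, and we write $G^*$ for the graph obtained by erasing them. It is a function of $G$ alone. Precise definitions are in Section~\ref{sec:def}.

\begin{theorem}\label{th:main}
Let $M$ and $M'$ be optimal matchings such that $(G,o,w,M,M')$ is unimodular. Almost surely, on each component $K$ of $G^*$, either $M$ and $M'$ coincide or the following all hold:
\begin{enumerate}
\item the restriction of $M\triangle M'$ to $K$ is a single bi-infinite path;
\item every vertex of $K$ is matched;
\item $K$ is amenable, and in particular its isoperimetric constant $\inf_{U\text{ finite}}|\partial U|/|U|$ is zero.
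\end{enumerate}
\end{theorem}

We say that \emph{the optimal matching is unique} if any two optimal matchings coupled as above are almost surely equal. Applying this to two copies that are independent given $(G,w)$, we see that every optimal matching is then almost surely equal to one measurable function $\Mopt(G,w)$. This is stronger than uniqueness in law. By Theorem~\ref{th:main}, it holds as soon as all infinite, perfectly matched components of $G^*$ are non-amenable.

\subsection{Transitive graphs and trees}

A transitive graph has no blocking edges, and the theorem takes a simple form.

\begin{theorem}\label{th:transitive}
Let $G$ be an infinite connected unimodular vertex-transitive graph, for instance a Cayley graph. Its optimal matchings are perfect, and any two of them differ by at most one bi-infinite path. If $G$ is non-amenable, the optimal matching is unique, and is therefore a factor of the i.i.d.\ weights.
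\end{theorem}

\begin{remark}
Lyons and Nazarov~\cite{LN} constructed a factor of i.i.d.\ perfect matching on bipartite non-amenable Cayley graphs. Cs\'oka and Lippner~\cite{CL} removed the bipartiteness assumption. Theorem~\ref{th:transitive} gives a new proof of these results, in which the factor is canonical: it is the heaviest invariant perfect matching.
\end{remark}

For trees the answer is complete. Recall that in the UBGW tree with degree law $\pi$ of finite mean, the root has degree distributed as $\pi$, and every other vertex has $k$ children with probability proportional to $(k+1)\pi(k+1)$.

\begin{theorem}\label{th:trees}
Assume that $G$ is a tree.
\begin{enumerate}
\item The optimal matching is unique if and only if, almost surely, no component of $G^*$ is a bi-infinite path.
\item This condition holds for every UBGW tree with $\pi(\{0,2\})<1$.
\end{enumerate}
\end{theorem}

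\begin{remark}
The first theorem of~\cite{ELMP2} gives uniqueness in law on UBGW trees under two further assumptions. The law $\omega$ must have a density on an interval, and a map built from the generating function of $\pi$ must have finitely many fixed points. Theorem~\ref{th:trees} needs neither.
\end{remark}

\subsection{Finite graphs}

Let $G_n$ be finite random graphs with a uniform root $o_n$ and i.i.d.\ weights of law $\omega$. Assume that $(G_n,o_n)$ converges locally to $(G,o)$ and that $\E[\deg(o_n)]\to\E[\deg(o)]$.

\begin{theorem}\label{th:finite}
\begin{enumerate}
\item Suppose that the optimal matching of $G$ is unique. Then there are matchings $M_n$ of $G_n$ with $\perf(M_n)\to\perf(\Mopt)$. For every such sequence, $(G_n,o_n,w,M_n)$ converges locally to $(G,o,w,\Mopt)$. Two such sequences differ at $o_n$ with probability tending to zero.
\item Fix $d\ge3$ and $c>0$. Suppose that the $G_n$ are $d$-regular, of even orders $|V_n|\to\infty$, with $|\partial U|\ge c|U|$ when $|U|\le|V_n|/2$, and with $|\partial U|>d$ when $|U|$ is odd and $3\le|U|\le|V_n|-3$. Then the optimal matching of $G$ is unique, and the maximum weight perfect matching of $G_n$ converges locally to it.
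\end{enumerate}
\end{theorem}

\subsection{A glimpse at the method: tolerance against rigidity}

Two optimal matchings differ along bi-infinite paths, which we call \emph{lines}. We prove two opposite facts about the weight of an edge on a line. First, for a large family of optimal matchings, this weight remains random when the matchings and all other weights are known. Second, optimality leaves no room for such randomness if the line can be joined in $G^*$ to another line or to an unmatched vertex.

The idea of joining lines of disagreement and varying one weight is due to Newman and Stein~\cite{NS}, for the planar spin glass. Krishnan and Ray~\cite{KR} adapted it to the monomer-dimer model on $\Z^d$. The argument of~\cite{NS} uses two lines that come close infinitely often, and the one of~\cite{KR} uses the freedom to unmatch a vertex. Neither is available here, and we use an electrical network instead.

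The first fact plays the role of the covariance property of Aizenman-Wehr metastates~\cite{AW}. We call it \emph{tolerance}, after Ghosh and Peres~\cite{GP}. To handle odd cycles we contract tight cuts, as in the finite theory of Edmonds, Lov\'asz and Pulleyblank~\cite{ELP}.

\subsection{Organisation of the paper}

Section~\ref{sec:def} sets up the framework and states the invariant Edmonds theorem. Section~\ref{sec:heur} gives heuristics. Section~\ref{sec:tol} constructs tolerant optimal matchings, and Section~\ref{sec:lines} proves the main estimate for them. Theorems~\ref{th:main}, \ref{th:transitive} and~\ref{th:finite} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{th:trees} in Section~\ref{sec:trees}. Section~\ref{sec:disc} lists what remains open. Section~\ref{sec:edmonds} contains the proof of the invariant Edmonds theorem.

\section{Unimodular matched graphs}\label{sec:def}

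\subsection{Extensions and densities}

A \emph{network} is a connected locally finite graph whose vertices and edges carry marks in a Polish space. A random rooted network is \emph{unimodular} if it satisfies the mass transport principle
\[
\E\sum_vF(G,o,v)=\E\sum_vF(G,v,o)
\]
for every measurable $F\ge0$. An \emph{extension} is a unimodular network obtained by adding marks. An object is \emph{equivariant} if it is a measurable function of an extension that does not depend on the position of the root. All random objects below are equivariant, and we enlarge the extension whenever needed.

Consider an equivariant family of objects, such as vertices, edges or finite paths. Attach to each object $a$ a finite non-empty set $V(a)$ of vertices. The \emph{density} of a function $f$ on the family is
\[
\dens f=\E\sum_{a:\,o\in V(a)}\frac{f(a)}{|V(a)|}.
\]
By mass transport, a density is unchanged when mass is moved equivariantly between objects. We identify sets with their indicators, so that $\perf(M)=2(\dens M,\dens{wM})$. Our assumptions give $\dens{|w|}<\infty$.

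We use the following standard facts; see~\cite{AL,BHK}.
\begin{itemize}
\item[(U1)] One may add independent marks to the vertices, to the edges, or to the classes of an equivariant partition. Several extensions of one network can be realised together, conditionally independently given that network.
\item[(U2)] The extensions of a given network by marks in a compact space form a compact set of laws. On this set, $\dens{fg}$ is continuous whenever $f$ is an integrable function of the given network and $g$ is a bounded continuous local function of the new marks.
\item[(U3)] A family of density zero is almost surely empty. In an equivariant partition, one cannot choose equivariantly a finite non-empty subset of an infinite class.
\item[(U4)] A countable family of finite objects that is non-empty with positive probability has a subfamily of positive density whose members are as far apart as we wish. (Keep objects of bounded size with boundedly many competitors, and then the local minima of i.i.d.\ labels.)
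\end{itemize}

In the proof of Theorem~\ref{th:main} we give the vertices i.i.d.\ uniform labels and regard them as part of $G$. This changes neither the optimal performance nor $G^*$. The edges can then be enumerated measurably, so it makes sense to condition on all weights but one.

\subsection{Maximum and optimal matchings}

Maximum and optimal matchings exist by (U2). For a maximum matching $N$, let $S(N)=\{e:\P(e\in N\mid G)>0\}$. Choose countably many maximum matchings so that the union of the sets $S(N)$ has the largest possible density. This union almost surely contains every maximum matching, and we define it to be the edge set of $G^*$. Taking infinitely many copies of each chosen matching, we get a sequence of maximum matchings with union $G^*$. They can be sampled independently of everything else given $G$.

Let $M$ and $M'$ be maximum, and exchange them on an equivariant union of components of $M\triangle M'$. The two new matchings have the same sum as $M$ and $M'$, so both are maximum. Likewise, both are optimal if $M$ and $M'$ are. We call this the \emph{exchange principle}.

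\begin{lemma}\label{lem:lines}
If $M$ and $M'$ are optimal, every component of $M\triangle M'$ is a bi-infinite path, called a \emph{line}. In particular $M$ and $M'$ cover the same vertices.
\end{lemma}

\begin{proof}
The components are paths and cycles, and (U3) excludes paths with exactly one endpoint. Consider the finite components on which $M'$ has more edges than $M$. Exchanging on them would increase the density of $M$, so there are none, and the same holds with $M$ and $M'$ reversed. The same argument then shows that $M$ and $M'$ have equal weights on each finite component. Since $\omega$ is atomless, almost surely no non-trivial finite integer combination of weights vanishes. So there are no finite components.
\end{proof}

\subsection{Matchings with prescribed marginals}

We need auxiliary graphs built from $G$. The vertices of an \emph{equivariant graph} $H$ are disjoint finite sets of vertices of $G$. Its edges are edges of $G$ joining distinct sets, together with \emph{half-edges}, which have only one endpoint. Densities are always computed in $G$.

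For a set $U$ of vertices of $H$, let $\partial U$ be the set of edges with exactly one endpoint in $U$, half-edges included, and let $x(\partial U)=\sum_{f\in\partial U}x(f)$. A \emph{perfect matching} of $H$ is a set of edges, half-edges included, covering each vertex exactly once. An \emph{Edmonds function} is a function $x\ge0$ on the edges such that
\[
x(\partial v)=1\ \text{ for every vertex }v,\qquad x(\partial U)\ge1\ \text{ for every finite set $U$ of odd size}.
\]
It suffices to check the inequality for connected $U$. Edmonds' theorem~\cite{Edmonds} states that on a finite graph these functions are the convex combinations of perfect matchings. Here the half-edges are the slack variables of the usual matching polytope. The following version is proved in Section~\ref{sec:edmonds}.

\begin{prop}\label{prop:edmonds}
Let $H$ be an equivariant graph of bounded degree and $x$ an equivariant Edmonds function on $H$, both defined on some unimodular network. There is an extension with a perfect matching $P$ of $H$ whose conditional expectation given that network is $x$.
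\end{prop}

Call a function $g$ on the edges \emph{balanced} if $g(\partial v)=0$ for every vertex $v$.

\begin{lemma}\label{lem:forest}
Let $H$ be an equivariant graph.
\begin{enumerate}
\item Suppose that $H$ has no non-zero balanced function of finite support. Then each finite subgraph has at most as many edges as vertices, and each infinite component is a tree without half-edges.
\item Suppose that the components of $H$ are trees without half-edges and with all degrees at least $2$, and that a bi-infinite path is chosen equivariantly in each. Then each component is equal to its path.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case the columns of the incidence matrix are linearly independent, which gives the bound. A component therefore contains at most one cycle or half-edge, and none if it is infinite, by (U3). In the second case, the subtrees hanging from the path are finite by (U3). A non-trivial one would contain a leaf.
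\end{proof}

\section{Heuristics}\label{sec:heur}

Nothing in this section is used in the proofs. The average of two optimal matchings equals $1/2$ along their lines. It can be perturbed by a current flowing along the lines, and the weights act on this current as electromotive forces. On an isolated line the current must be constant, and it gains nothing. Suppose now that lines are joined by paths, which we call connectors. A current may pass from one line to another at a bounded cost per connector. By optimality, the work done by the weights is then bounded in terms of the currents in the connectors alone, however large the currents on the lines are.

Give conductance $1$ to connectors and $\ell^2$ to the edges of lines. A current follows a line for about $\ell$ steps before it leaks away, so the effective conductance seen by one edge is of order $\ell$. If the weight of this edge has fluctuations of order one given everything else, its current is of order $\ell$, and the power dissipated per edge is of order one. Each dyadic value of $\ell$ then adds a constant amount to the work done by the weights. This contradicts the bound.

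\section{Tolerant optimal matchings}\label{sec:tol}

Write $w_{-e}$ for the weights of all edges other than $e$.

\begin{definition}
A finite tuple $\mathbf M$ of unimodular matchings is \emph{tolerant} if, for every edge $e$, the conditional law of $w(e)$ given $(G,w_{-e},\mathbf M)$ is almost surely absolutely continuous with respect to $\omega$.
\end{definition}

Finitely many tolerant matchings that are independent given $(G,w)$ form a tolerant tuple. Indeed, given $(G,w_{-e})$, the pair $(w(e),M_i)$ has a law of the form $p_i(s,m)\,\omega(ds)\nu_i(dm)$. The tuple then has the law $\omega(ds)\prod_ip_i(s,m_i)\nu_i(dm_i)$.

\begin{prop}\label{prop:tolerant}
There are tolerant optimal matchings $M_1,M_2,\dots$, independent given $(G,w)$, whose union almost surely contains every optimal matching.
\end{prop}

Call a bounded equivariant function $\xi$ of $(G,w)$ on the edges \emph{simple} if there is an integer $r$ with the following property. For each edge $e$ there is a set $I(e)\ni e$ of at most $r$ edges, determined by $G$, such that $\xi(f)$ does not depend on $w(e)$ when $f\notin I(e)$.

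Every bounded equivariant function of $(G,w)$ is an $L^1$ limit of simple ones. To see this, take its conditional expectation at $f$ given $G$ and the weights within distance $j$ of $f$. Then replace the result by $0$ when the ball of radius $2j+2$ around $f$ has more than $r$ edges.

\begin{lemma}\label{lem:tilt}
For every simple $\xi$, there is a tolerant optimal matching that maximises $\dens{\xi M}$ among optimal matchings.
\end{lemma}

\begin{proof}
Let $h=1+\eps(w+\eps'\xi)$ with $\eps,\eps'>0$, and let $\beta,D>0$. Call an edge \emph{active} if $0<h\le D$ on it and its endpoints have degree at most $D$. Put $\lambda=e^{\beta h}$ on active edges and $\lambda=0$ elsewhere.

\emph{The monomer-dimer measure.} On a finite subgraph $F$, give a matching a probability proportional to the product of its activities $\lambda$. These measures converge as $F$ increases to $G$. This is classical~\cite{HL,vdB}, and we recall the reason. The probability $p_F(v)$ that $v$ is unmatched satisfies
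\[
-\log p_F(v)=\log\Big(1+\sum_{u\sim v}\lambda(uv)\,p_{F-v}(u)\Big).
\]
The right-hand side is a contraction in the variables $\log p_{F-v}(u)$ for the supremum norm, with ratio $\Lambda/(1+\Lambda)$, where $\Lambda=De^{\beta D}$. The probability of containing given edges is a product of activities and of such probabilities. The limit measure defines a unimodular matching $M$.

Given $(G,w)$, the law of $M$ is a mixture over the at most $2^r$ values $\eta$ of $M\cap I(e)$. The corresponding term is the law of the union of $\eta$ with the monomer-dimer matching of the graph deprived of $I(e)$ and of the vertices of $\eta$. This law does not involve $w(e)$. Hence, if the root edge $e$ is drawn according to the normalised edge density,
\begin{equation}\label{eq:dom}
\mathrm{Law}\big(w(e),(G,e,w_{-e},M)\big)\le2^r\,\omega\otimes Q
\end{equation}
for some probability measure $Q$ under which $(G,e,w_{-e})$ has its usual law. Such measures $Q$ form a tight family, so the bound~\eqref{eq:dom} is preserved under weak limits of $M$. By (U3), it implies tolerance.

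\emph{The limit $\beta\to\infty$.} Let $M$ now be a limit point as $\beta\to\infty$. No finite modification of $M$ using active edges increases the sum of $h$, since a gain $\delta$ multiplies the Gibbs weight by $e^{\beta\delta}$. Let $N$ be a unimodular matching made of active edges, and let $N_p$ be obtained by deleting each of its edges independently with probability $p$. The components of $M\triangle N_p$ are finite, so mass transport gives
\[
(1-p)\dens{hN}=\dens{hN_p}\le\dens{hM}.
\]
Let $p\to0$. Since $h$ is integrable, we may choose $D$ so large that $\dens{hM}\ge\dens{hN}-\eps^2$ for every unimodular matching $N$, active or not.

\emph{The limits $\eps,\eps'\to0$.} If $N$ is maximum, then $\dens M\le\dens N$, and the last inequality gives
\[
\dens{(w+\eps'\xi)M}\ge\dens{(w+\eps'\xi)N}-\eps,\qquad\dens M\ge\dens N-O(\eps).
\]
A limit point as $\eps\to0$ is therefore maximum, and maximises $\dens{(w+\eps'\xi)\,\cdot\,}$ among maximum matchings. In the same way, a limit point of these as $\eps'\to0$ is optimal, and maximises $\dens{\xi\,\cdot\,}$ among optimal matchings. All these limits satisfy~\eqref{eq:dom}.
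\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tolerant}]
Choose countably many tolerant optimal matchings so that the union $S$ of the sets $\{e:\P(e\in M\mid G,w)>0\}$ has the largest possible density. Take infinitely many conditionally independent copies of each. Their union is $S$.

Suppose that an optimal matching $N$ has $a=\dens{N\setminus S}>0$. Pick a simple $\xi$ with $\dens{|\xi-\one_{S^c}|}<a/2$. The matching given by Lemma~\ref{lem:tilt} has $\dens{\xi M}\ge\dens{\xi N}>a/2$, so $\dens{M\setminus S}>0$. This contradicts the choice of $S$.
\end{proof}

\section{Lines are isolated}\label{sec:lines}

This section proves the following statement.

\begin{prop}\label{prop:key}
Let $(M,M')$ be a tolerant pair of optimal matchings. Almost surely, a component of $G^*$ that contains a line of $M\triangle M'$ contains no other line and no vertex unmatched by $M$.
\end{prop}

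\subsection{Contracting tight sets}\label{sec:contract}

Tolerance is not needed in this subsection. Let $N_1,\dots,N_m$ be maximum matchings, of which the first $q\ge2$ are optimal. Let $H$ be their union, with all vertices of $G$, and with a half-edge of weight $0$ at each vertex that some $N_i$ leaves unmatched. We complete each $N_i$ by half-edges into a perfect matching of $H$. The degrees of $H$ are at most $m$.

By a line we mean here a line of $N_1\triangle N_2$. A component of $H$ is \emph{rich} if it contains two lines, or a line and a half-edge. Fix an equivariant union $H'$ of rich components.

A finite connected set $U$ of vertices is \emph{tight} if $N_i(\partial U)=1$ for all $i$. Since $N_i(\partial U)\equiv|U|\pmod2$, a tight set is odd. Its boundary contains at most two edges of $N_1\triangle N_2$, so it meets at most one line, and does so in an interval.

\begin{lemma}\label{lem:blobs}
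Using only $N_1,\dots,N_m$ and independent labels, one can partition the vertices of $H'$ equivariantly into tight sets, called \emph{blobs}, so that no union of two or more blobs is tight.
\end{lemma}

\begin{proof}
Start from singletons, and fix a sequence $(s_j)$ that takes every positive integer value infinitely often. In round $j$, the candidates are the tight unions of two or more current classes that have at most $s_j$ vertices. Give them i.i.d.\ labels, and merge each candidate whose label is smaller than those of all candidates it meets.

Let $B$ be an infinite class of the limiting partition. It is an increasing union of tight sets, so $N_i(\partial B)\le1$ for all $i$, and $\partial B$ is finite. By (U3), $\partial B$ is empty. Then $B$ is a component without half-edges, and it contains at most one line. This is impossible in $H'$. So all classes are finite, and they are tight.

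A tight union of several limiting classes would be a candidate in infinitely many rounds, each time with a bounded number of competitors. It would almost surely have been merged.
\end{proof}

Let $\hat H$ be obtained from $H'$ by contracting the blobs. Each $N_i$ induces a perfect matching $\hat N_i$ of $\hat H$, and the lines become disjoint bi-infinite paths. Put
\[
\bar N=\frac1m\sum_{i=1}^m\hat N_i,\qquad\theta=\frac1{m(m+2)}.
\]
Then $\bar N\ge1/m$ on every edge. Let $U$ be a connected odd set of at least three vertices of $\hat H$. The numbers $\hat N_i(\partial U)$ are odd and not all equal to $1$. So $\bar N(\partial U)\ge1+2/m$, and therefore
\begin{equation}\label{eq:slack}
\bar N(\partial U)-1\ \ge\ 2m\theta\,\bar N(\partial U)\ \ge\ 2\theta\,|\partial U|.
\end{equation}

For a blob $B$ and $f\in\partial B$, let $i$ be the smallest index with $f\in N_i$, and let $P_{B,f}$ be the part of $N_i$ inside $B$. It covers all of $B$ except the endpoint of $f$. Any perfect matching $P$ of $\hat H$ thus \emph{lifts} to a matching of $G$: add the sets $P_{B,f}$ for $f\in P$, drop the half-edges, and use $N_1$ outside $H'$. The weight of the lift on $H'$ is computed with the effective weights
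\[
\hat w(f)=w(f)+\sum_{B:\,f\in\partial B}\ \sum_{e\in P_{B,f}}w(e).
\]
They satisfy $\dens{|\hat w|}\le(m+1)\dens{|w|}$.

By Lemma~\ref{lem:lines}, two optimal matchings that use the same edge of $\partial B$ agree inside $B$. So for $i\le q$ the lift of $\hat N_i$ equals $N_i$ on $H'$. The exchange principle then gives $\dens{\hat w\hat N_i}=\dens{\hat w\hat N_1}$ for $i\le q$.

\begin{lemma}\label{lem:compare}
Let $x$ be a convex combination of $\hat N_1,\dots,\hat N_m$ with constant coefficients. If $x+g$ and $x-g$ are equivariant Edmonds functions on $\hat H$, then $\dens{\hat w(x+g)}\le\dens{\hat w\hat N_1}$.
\end{lemma}

\begin{proof}
Realise $x+g$ and $x-g$ by Proposition~\ref{prop:edmonds}, and lift both matchings to $G$. The unmatched vertices of a lift in $H'$ correspond to the half-edges used. By the exchange principle, all the $\hat N_i$ have the same density of half-edges. So the average of the densities of the two lifts is $\dens{N_1}$. Neither density can exceed $\dens{N_1}$, hence both lifts are maximum. The claim follows from the optimality of $N_1$.
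\end{proof}

\subsection{Currents have bounded gain}

Suppose that Proposition~\ref{prop:key} fails. Put $N_1=M$ and $N_2=M'$. Let $N_3,N_4,\dots$ be maximum matchings with union $G^*$, independent of $(w,M,M')$ given $G$. For some $m$, the graph $H$ has a rich component with positive probability. Fix such an $m$, let $H'$ be the union of all rich components, and construct $\hat H$ with $q=2$. Let $\cL$ and $W$ be the sets of edges and vertices of $\hat H$ that lie on lines. Then $\dens\cL=\dens W$.

A \emph{connector} is a path in $\hat H$ that starts in $W$, has no interior vertex in $W$, and ends either at a vertex of a different line or with a half-edge. Each component of $\hat H$ contains one. By (U4), we can choose a family of vertex-disjoint connectors of positive density.

Give each line an independent uniform proper colouring $s$ by $\pm1$. Keep a connector with $n$ edges that goes from $a\in W$ to $b\in W$ if $s(a)s(b)=(-1)^n$, which happens with probability $1/2$. Keep all connectors that end with a half-edge. Let $\cC$ be the resulting family, and $\rho=\dens\cC>0$.

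We regard $(W,\cL\cup\cC)$ as a network in which each connector is a single edge. Every edge $f$ is oriented from $f^-$ to $f^+$. Edges of $\cL$ go from colour $+1$ to colour $-1$, and connectors go away from their starting point. For a connector that ends with a half-edge, $f^+$ is a ground vertex outside $W$, at which all potentials vanish. Put
\[
\nabla y(f)=y(f^-)-y(f^+),\qquad\dv\phi(v)=\sum_{f^-=v}\phi(f)-\sum_{f^+=v}\phi(f)\quad(v\in W).
\]
For bounded equivariant $y$ and $\phi$, mass transport gives $\dens{y\dv\phi}=\dens{\phi\nabla y}$. A \emph{current} is a bounded equivariant $\phi$ with $\dv\phi=0$. It may depend on the weights.

\begin{lemma}\label{lem:gain}
There is a finite $C>0$ such that $\dens{\one_\cL\hat w\phi}\le C$ for every current with $|\phi|\le1$ on $\cC$.
\end{lemma}

Note that $C$ does not depend on the size of $\phi$ on $\cL$.

\begin{proof}
Define $\chi$ on the edges of $\hat H$ as follows. On $\cL$, put $\chi=\phi$. On the $j$-th edge of a connector $f\in\cC$, put $\chi=s(f^-)(-1)^{j-1}\phi(f)$. Elsewhere, put $\chi=0$. By the choice of $\cC$ we have $\chi(\partial v)=s(v)\dv\phi(v)=0$ for $v\in W$, and the signs alternate along connectors. So $\chi$ is balanced.

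Let $b$ be a bound for $|\phi|$, and let $\bar x=(\hat N_1+\hat N_2)/2$. Choose $a>0$ with $a(1+2\theta b)\le1/2$. We claim that
\[
x^\pm=(1-a)\bar x+a\bar N\pm a\theta\chi
\]
are Edmonds functions. They are non-negative, because $\bar x=1/2$ on $\cL$, while $\bar N\ge\theta$ and $|\chi|\le1$ off $\cL$. Their vertex sums are $1$.

Let $U$ be a connected odd set of at least three vertices. The number $\bar x(\partial U)$ is the average of two odd integers, so it is a positive integer.

If $\bar x(\partial U)\ge2$, we use that $\partial U$ contains at most $2\bar x(\partial U)$ edges of $\cL$. This gives $|\chi(\partial U)|\le2b\,\bar x(\partial U)+m\bar N(\partial U)$, and so
\[
x^\pm(\partial U)\ge(1-a-2a\theta b)\,\bar x(\partial U)\ge1.
\]

If $\bar x(\partial U)=1$, then either $U$ meets no line, or it meets exactly one, in an interval $v_1,\dots,v_j$. In the second case the two boundary edges $e,e'$ of this interval belong to different matchings $\hat N_1,\hat N_2$, so $j$ is odd. Take the alternating sum of the equations $\chi(\partial v_i)=0$. It shows that $|\chi(e)+\chi(e')|$ is at most the number of connectors attached to the interval. Each of these ends on another line or with a half-edge, so it contains an edge of $\partial U$. The connectors are disjoint, so their number is at most $|\partial U|$. In both cases $|\chi(\partial U)|\le2|\partial U|$, and~\eqref{eq:slack} gives $x^\pm(\partial U)\ge1$. This proves the claim.

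By Lemma~\ref{lem:compare}, $\dens{\hat wx^+}\le\dens{\hat w\bar x}$. Dividing by $a$, we obtain
\[
\theta\dens{\hat w\chi}\le\dens{\hat w(\bar x-\bar N)}\le\dens{|\hat w|}.
\]
Since $|\chi|\le1$ off $\cL$, we can take $C=(1+1/\theta)\dens{|\hat w|}$.
\end{proof}

\subsection{A nonlinear electrical network}

Put $\gamma=\rho/16$. Let $u=\gamma\hat w/C$ on $\cL$ and $u=0$ on $\cC$. For an integer $\ell\ge8$, define conductances $c=\ell^2$ on $\cL$ and $c=1$ on $\cC$. Let $\sigma(z)=\max(-1,\min(1,z))$. For $0<\mu\le1$, consider the equations
\begin{equation}\label{eq:network}
\phi=c\,\sigma(u-\nabla y),\qquad\dv\phi=\mu y.
\end{equation}
With $\alpha=1/(2\ell^2+2)$, the map
\[
y\mapsto y+\alpha\big(\dv(c\,\sigma(u-\nabla y))-\mu y\big)
\]
is a contraction of ratio $1-\alpha\mu$ on bounded functions. So~\eqref{eq:network} has a unique bounded solution $(y,\phi)$, which is therefore equivariant.

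For equivariant $\psi$ with $|\psi|\le c$, define
\[
J_{\ell,\mu}(\psi)=\dens{u\psi}-\frac12\dens{\psi^2/c}-\frac1{2\mu}\dens{(\dv\psi)^2},
\]
and let $V(\ell,\mu)$ be the supremum of $J_{\ell,\mu}$.

\begin{lemma}\label{lem:energy}
The solution $\phi$ of~\eqref{eq:network} maximises $J_{\ell,\mu}$. For each $\ell$ and all small enough $\mu$,
\[
0\le V(\ell,\mu)\le2\gamma\qquad\text{and}\qquad\dens{\phi^2/c}\le2\gamma.
\]
\end{lemma}

\begin{proof}
We have $-\frac1{2\mu}(\dv\psi)^2\le\frac\mu2y^2-y\dv\psi$, with equality for $\psi=\phi$. Hence
\[
J_{\ell,\mu}(\psi)\le\Big\langle(u-\nabla y)\psi-\frac{\psi^2}{2c}\Big\rangle+\frac\mu2\dens{y^2},
\]
again with equality for $\phi$. On each edge, $\phi$ maximises the first integrand under the constraint $|\psi|\le c$. So $\phi$ is a maximiser.

Since $V\ge J_{\ell,\mu}(0)=0$, we have $\dens{(\dv\phi)^2}\le2\mu\ell^2\dens{|u|}$. As $\mu\to0$, every weak-$*$ limit point of $\phi$ is thus a current bounded by $1$ on $\cC$. By Lemma~\ref{lem:gain}, $\dens{u\phi}\le2\gamma$ for small $\mu$. Finally $V\le\dens{u\phi}$, and
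\[
\dens{\phi^2/c}\le\dens{\phi(u-\nabla y)}=\dens{u\phi}-\mu\dens{y^2}.\qedhere
\]
\end{proof}

Let $A$ be the set of edges where $|\phi|\le c/2$. For $e\in\cL\cap A$, define the effective conductance
\[
\kappa(e)=\min_\zeta\Big\{\sum_{f\in A}c(f)\big(\one_e-\nabla\zeta\big)(f)^2+\mu\sum_{v\in W}\zeta(v)^2\Big\},
\]
where $\zeta$ ranges over square-summable functions on $W$. The next lemma is deterministic.

\begin{lemma}\label{lem:response}
Let $e\in\cL\cap A$ and $|t|\le1/4$. Let $(y',\phi')$ solve~\eqref{eq:network} with $u$ replaced by $u+t\one_e$. Then $|\phi'(e)-\phi(e)|\ge|t|\,\kappa(e)$.
\end{lemma}

\begin{proof}
By symmetry we may assume $t>0$. Put $\zeta=y'-y$. Since $\sigma$ is non-decreasing and $1$-Lipschitz, we can write
\[
\phi'-\phi=a\,(t\one_e-\nabla\zeta)\qquad\text{with }0\le a\le c,
\]
taking $a=c$ where the bracket vanishes. Then $\zeta$ solves the linear equation $\dv(a(t\one_e-\nabla\zeta))=\mu\zeta$. By the contraction argument above, this equation has only one bounded solution. So $\zeta$ is the unique square-summable minimiser of
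\[
\mathcal E(\zeta)=\sum_fa(f)\big(t\one_e-\nabla\zeta\big)(f)^2+\mu\sum_v\zeta(v)^2.
\]
Summation by parts gives $\mathcal E(\zeta)=t(\phi'(e)-\phi(e))$.

Let $p=\zeta(e^+)$, let $g$ be the point of $[0,t]$ nearest to $\nabla\zeta(e)$, and let $T(z)=\int_0^z\one_{[p,p+g]}$. The map $T$ is $1$-Lipschitz and fixes $0$, and $\nabla(T\circ\zeta)(e)=g$. Replacing $\zeta$ by $T\circ\zeta$ thus increases no term of $\mathcal E$, so $\zeta=T\circ\zeta$.

It follows that $\nabla\zeta(e)\in[0,t]$, and that $\zeta$ takes its values in an interval of length at most $t$ containing $0$. Hence $|t\one_e-\nabla\zeta|\le1/4$ on all edges. On $A$ we have $|u-\nabla y|\le1/2$, so both arguments of $\sigma$ lie in $[-1,1]$, and $a=c$. Therefore $\mathcal E(\zeta)\ge t^2\kappa(e)$.
\end{proof}

The lower bound on $\kappa$ comes from Foster's identity~\cite{Foster}. This step does not require the connectors to form any particular pattern.

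\begin{lemma}\label{lem:foster}
If $\dens{\phi^2/c}\le2\gamma$, then $\kappa\le3\ell$ on $\cL\cap A$, and $\dens{\one_{\cL\cap A}\,\kappa}\ge\rho\ell/16$.
\end{lemma}

\begin{proof}
Each vertex of $W$ is the end of at most one connector, and the other end is not on the same line. For the upper bound, take $\zeta$ equal to $1$ at $e^-$, decreasing linearly to $0$ in $\ell$ steps along the line away from $e$, and equal to $0$ elsewhere. The line, the connectors and the term in $\mu$ each contribute at most $\ell$.

Let $Q(\zeta)=\sum_{f\in A}c(f)\nabla\zeta(f)^2+\mu\sum_v\zeta(v)^2$. Let $\Gamma$ be the inverse of the operator associated with $Q$, extended by $0$ at the ground vertex. For $f\in A$, set
\[
R(f)=\sup_{\zeta\ne0}\frac{\nabla\zeta(f)^2}{Q(\zeta)}=\Gamma(f^-,f^-)+\Gamma(f^+,f^+)-2\Gamma(f^-,f^+).
\]
Expanding the square in the definition of $\kappa$ gives $\kappa(e)=\ell^2(1-\ell^2R(e))$.

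Write $v_f$ for the other end of an edge $f$ at $v$. The definition of $\Gamma$ gives
\[
1=\mu\Gamma(v,v)+\sum_{f\in A,\ f\ni v}c(f)\big(\Gamma(v,v)-\Gamma(v,v_f)\big).
\]
Transporting each term of the sum to its edge, we get
\begin{equation}\label{eq:foster}
\dens{\one_A\,cR}\le\dens W=\dens\cL.
\end{equation}

For $f\in\cC\cap A$, let $\zeta$ be the tent function of height $1$ and half-width $\ell$ centred at $f^-$ on the line of $f^-$, and $0$ elsewhere. Then $\nabla\zeta(f)=1$ and $Q(\zeta)\le4\ell$. So $R(f)\ge1/(4\ell)$.

By Markov's inequality, $\dens{\cC\setminus A}\le8\gamma=\rho/2$ and $\dens{\cL\setminus A}\le\rho/(2\ell^2)$. With~\eqref{eq:foster} and $\ell\ge8$, this yields
\[
\big\langle\one_{\cL\cap A}(1-\ell^2R)\big\rangle\ \ge\ \dens{\one_{\cC\cap A}R}-\dens{\cL\setminus A}\ \ge\ \frac\rho{8\ell}-\frac\rho{2\ell^2}\ \ge\ \frac\rho{16\ell}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
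The matchings $N_i$, the blobs, the connectors and the colours are independent of $w$ given $(G,M,M')$. By tolerance, the conditional law of $w(e)$ given $w_{-e}$ and all these variables is therefore atomless.

For $e\in\cL$, draw $w'(e)$ from this law, further conditioned on the value of $\lfloor4\gamma w(e)/C\rfloor$. Replacing $w(e)$ by $w'(e)$ preserves the joint law of all the variables. Since $e$ is not inside a blob, this replacement changes $u$ only at $e$, by
\[
t(e)=\gamma\,(w'(e)-w(e))/C,\qquad0<|t(e)|\le1/4.
\]
Choose $t_0>0$ such that the edges of $\cL$ with $|t(e)|<t_0$ have density at most $\rho/192$. This choice does not depend on $\ell$ or $\mu$.

Fix $\ell$, and take $\mu$ small enough for Lemma~\ref{lem:energy}. Put $\kappa_0=\rho/(32\dens\cL)$. By Lemma~\ref{lem:foster}, the edges of $\cL\cap A$ with $\kappa\ge\kappa_0\ell$ have density at least $\rho/96$. Let $\phi^e$ be the solution of~\eqref{eq:network} after the replacement at $e$. By Lemma~\ref{lem:response},
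\[
|\phi^e(e)-\phi(e)|\ge t_0\kappa_0\ell
\]
on a subset of $\cL$ of density at least $\rho/192$. As the replacement preserves the law, $\phi^e(e)^2$ and $\phi(e)^2$ have the same density on $\cL$. Thus
\[
\ell^{-2}\dens{\one_\cL\phi^2}\ \ge\ c_0:=t_0^2\kappa_0^2\rho/768.
\]

The function $\phi$ is also admissible when $\ell$ is replaced by $2\ell$. So
\[
V(2\ell,\mu)\ge J_{2\ell,\mu}(\phi)=V(\ell,\mu)+\tfrac38\,\ell^{-2}\dens{\one_\cL\phi^2}\ge V(\ell,\mu)+\tfrac38c_0.
\]
Choose $k$ with $\frac38kc_0>2\gamma$. Then choose $\mu$ small enough for the finitely many values $\ell=2^3,\dots,2^{k+3}$. We obtain $V(2^{k+3},\mu)>2\gamma$, which contradicts Lemma~\ref{lem:energy}.
\end{proof}

\section{Proofs of Theorems~\ref{th:main}, \ref{th:transitive} and~\ref{th:finite}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{th:main}]
It remains to pass from tolerant matchings to arbitrary optimal matchings $M$ and $M'$. Let $M_1,M_2,\dots$ be given by Proposition~\ref{prop:tolerant}, and let $F_k=\bigcup_{i,j\le k}M_i\triangle M_j$.

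An edge of $M\triangle M'$ lies on a line. This edge and the next one on the line both belong to $\bigcup_iM_i$, and they cannot belong to the same $M_i$. So every edge of $M\triangle M'$ lies in $F_k$ for large $k$.

\emph{All vertices are matched.} Let $K$ be a component of $G^*$ that meets $M\triangle M'$. Then $K$ contains a line of some $M_i\triangle M_j$. By Proposition~\ref{prop:key}, $M_i$ covers $K$. By Lemma~\ref{lem:lines}, so does every optimal matching.

\emph{Each component of $G^*$ contains at most one component of $F_k$.} For each component of $F_k$, choose two independent uniform indices $i,j\le k$. Define $P=M_i$ and $P'=M_j$ on this component. Outside $F_k$ the matchings $M_1,\dots,M_k$ agree, and we let $P$ and $P'$ agree with them.

Then $P$ and $P'$ are matchings with conditional expectation $\frac1k\sum_{i\le k}M_i$, so they are optimal. They form a tolerant pair, since $(M_1,\dots,M_k)$ is tolerant. Two given components of $F_k$ both contain a line of $P\triangle P'$ with positive conditional probability. Proposition~\ref{prop:key} gives the claim.

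\emph{There is only one line.} Suppose that, with positive probability, a component of $G^*$ contains two lines of $M\triangle M'$. For large $k$ both lines meet $F_k$, so they are connected through $F_k$. Apply Section~\ref{sec:contract} to the optimal matchings $M,M',M_1,\dots,M_k$, with $q=m=k+2$.

For suitable $k$ and $i,j\le k$, some component of $H$ contains, with positive probability, two lines of $M\triangle M'$ and a line of $M_i\triangle M_j$. Let $H'$ be the union of such components. It has no half-edges, by the first step. By Proposition~\ref{prop:key}, each of its components contains exactly one line of $M_i\triangle M_j$.

We claim that $\hat H$ has no non-zero balanced function of finite support. Otherwise it has one with integer values, say $g_0$. The sum $\sum_fg_0(f)\hat w(f)$ is an integer combination of weights in which $w(f)$ has coefficient $g_0(f)$, for each edge $f$ of $\hat H$. So it is non-zero, and we may assume it is positive.

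By (U4), we can add up such functions, with disjoint supports and bounded values, and then rescale. This gives an equivariant balanced $g$ with $|g|\le\theta$ and $\dens{\hat wg}>0$. By~\eqref{eq:slack}, $\bar N+g$ and $\bar N-g$ are Edmonds functions. Since $\dens{\hat w\bar N}=\dens{\hat w\hat N_1}$, this contradicts Lemma~\ref{lem:compare}.

By Lemma~\ref{lem:forest}, the components of $\hat H$ are thus trees. They have no leaf, because the edge at a leaf would belong to all the $\hat N_i$ and would form a component by itself. The line of $M_i\triangle M_j$ meets each blob in at most one interval, so it induces a bi-infinite path in $\hat H$. By Lemma~\ref{lem:forest} again, each component equals this path. It cannot then contain two disjoint lines, which is a contradiction.

\emph{Amenability.} In a component $K$ with exactly one line, assign each vertex to a nearest vertex of the line, breaking ties with the labels. The fibres are finite by (U3). Cut each edge of the line independently with probability $p$, and merge the fibres along each resulting segment. This partitions $K$ into finite sets. By dominated convergence, the density of edges between different sets tends to $0$ with $p$. So these components are hyperfinite, which is equivalent to amenability~\cite[Section~8]{AL}. By mass transport, their isoperimetric constants vanish.
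\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:transitive}]
Let $d$ be the degree. In an infinite connected transitive graph, every finite non-empty set has at least $d$ boundary edges~\cite[Section~2]{CL}. So the constant $1/d$ is an Edmonds function. By Proposition~\ref{prop:edmonds}, some unimodular perfect matching uses each edge with probability $1/d$. Hence maximum matchings are perfect and $G^*=G$. Now apply Theorem~\ref{th:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:finite}]
1. Since $\Mopt$ is a measurable function of $(G,w)$, for each $\delta>0$ there is a rule of bounded range selecting a set of edges $S$ with $\dens{S\triangle\Mopt}\le\delta$. Keep only the edges of $S$ that meet no other edge of $S$. The result is a matching that differs from $\Mopt$ on a set of density at most $3\delta$.

Apply this rule on $G_n$, and let $\delta\to0$ slowly with $n$. The variables $\sum_{e\ni o_n}|w(e)|$ are uniformly integrable, so the performance converges to $\perf(\Mopt)$.

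Now take two sequences with this property. Every joint local limit point is a unimodular pair of optimal matchings, by the same uniform integrability. So both matchings equal $\Mopt$.

2. The limit $G$ is $d$-regular, has isoperimetric constant at least $c$, and all its finite odd sets have at least $d$ boundary edges. As in the previous proof, $G^*=G$ and optimal matchings are perfect. By Theorem~\ref{th:main}, the optimal matching is unique. The matchings $M_n$ from the first part leave a fraction of the vertices unmatched that tends to $0$ in probability.

By a theorem of Cs\'oka and Lippner~\cite[Theorem~1.4]{CL}, under our assumptions any matching of $G_n$ with $k>0$ unmatched vertices has an augmenting path of length at most $C'(1+\log^3(|V_n|/k))$. Here $C'$ depends only on $c$ and $d$. Summing over $k$, we can complete $M_n$ into a perfect matching by changing a vanishing fraction of the edges. By uniform integrability, its performance still converges to $\perf(\Mopt)$.

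The maximum weight perfect matching of $G_n$ performs at least as well. Its local limit points are unimodular perfect matchings, so they cannot do better than $\Mopt$. Hence its performance converges to $\perf(\Mopt)$, and the first part applies.
\end{proof}

\section{Optimal matchings on trees}\label{sec:trees}

\subsection{Proof of the first part of Theorem~\ref{th:trees}}

Suppose that two optimal matchings differ on a component $K$ of $G^*$. By Theorem~\ref{th:main}, $K$ is perfectly matched by them, and hence by every maximum matching, by the exchange principle. An edge at a leaf of $K$ would then belong to every maximum matching, and would be a component of $G^*$ by itself. So $K$ has no leaf. It contains exactly one line, so it is equal to this line by Lemma~\ref{lem:forest}.

Conversely, let $\cZ$ be the set of edges in the components of $G^*$ that are bi-infinite paths. An optimal matching $N$ is perfect on these paths, since otherwise a uniformly chosen perfect matching of each path would do better. Let $N'=N\triangle\cZ$.

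Given $G$, the weights along each path are i.i.d. By the law of large numbers, their averages over both alternating classes of edges tend to the mean of $\omega$. Averaging over long intervals by mass transport gives $\dens{wN'}=\dens{wN}$. So $N'$ is optimal too, and uniqueness fails if $\cZ$ is non-empty with positive probability. \qed

\subsection{Proof of the second part of Theorem~\ref{th:trees}}

If $\pi(\{0,2\})<1$, the tree is almost surely not isomorphic to $\Z$. Every path of $\cZ$ then contains a vertex of degree at least $3$ in $G$. So it is enough to fix $d\ge3$ with $\pi(d)>0$, and to show that
\[
p:=\P(\deg(o)=d\text{ and $o$ lies on }\cZ)=0.
\]
Since $\cZ$ does not depend on $\omega$, we take $w$ uniform on $[0,1]$. Let $h=1+\eps w$.

We use the stationary messages for the weights $h$ constructed in~\cite[Proposition~3.2]{ELMP1}. They form a unimodular extension $(Z(v,u))_{v\sim u}$ such that, with $X(v,u)=h(vu)-Z(v,u)$,
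\[
Z(u,v)=\max\Big(0,\max_{u'\sim v,\ u'\ne u}X(v,u')\Big).
\]
Given $\deg(o)$, the branches at $o$, with their weights and their messages pointing away from $o$, are i.i.d. The weight of the edge $ou$ is independent of $Z(o,u)$. In particular, the variables $X(o,u)$ are i.i.d., with a law $\nu$ whose density is at most $1/\eps$.

Let $X^{(1)}_v\ge X^{(2)}_v$ be the two largest terms of the list made of $0$, $0$ and the $X(v,u)$, $u\sim v$. Put $y(v)=(X^{(1)}_v+X^{(2)}_v)/2\ge0$. Adding the identities $h(uv)=X(v,u)+Z(v,u)=X(u,v)+Z(u,v)$, we find
\[
r(uv):=y(u)+y(v)-h(uv)=\tfrac12\big(X^{(2)}_v-X(v,u)\big)_++\tfrac12\big(X^{(2)}_u-X(u,v)\big)_+.
\]
Call an edge \emph{critical} if $r=0$ on it. There are almost surely no ties, so each vertex has at most two critical edges.

\emph{Most edges of $\cZ$ are critical.} The matching $M^\eps=\{uv:h(uv)>Z(u,v)+Z(v,u)\}$ consists of critical edges and covers every vertex with $y>0$. So $\dens y=\dens{hM^\eps}$, and every unimodular matching $N$ satisfies
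\[
0\le\dens{rN}\le\dens{hM^\eps}-\dens{hN}.
\]
In particular, the limit points of $M^\eps$ as $\eps\to0$ are maximum. If $N$ is optimal, the right-hand side is at most $\eps(\dens{wM^\eps}-\dens{wN})$, and is therefore $o(\eps)$. Applying this to $N$ and to $N\triangle\cZ$ gives $\dens{r\one_\cZ}=o(\eps)$.

If $0<r(uv)\le\delta\eps$, then at one endpoint, say $v$, the value $X(v,u)$ is within $2\delta\eps$ of another term of the list. The density of such edges tends to $0$ with $\delta$, uniformly in $\eps$, by the bound on the density of $\nu$. Hence the non-critical edges of $\cZ$ have density tending to $0$ with $\eps$.

Let $q_n(\eps)$ be the probability that $o$ has degree $d$ and is the midpoint of a critical path with $2n+2$ edges. We have shown that $p\le\liminf_{\eps\to0}q_n(\eps)$ for every $n$.

\emph{Long critical paths are rare.} Condition on $\deg(o)=d$. Let $u_1,\dots,u_d$ be the neighbours of $o$ in random order, and let $X_j=X(o,u_j)$. All messages in the branch of $u_2$ are determined by the data of that branch and by $Z(u_2,o)$.

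Let $S$ be the set of $z>\max(0,X_2)$ such that, when $Z(u_2,o)=z$, two things hold: $X(u_2,o)\ge X^{(2)}_{u_2}$, and a critical path with $n$ edges starts from $u_2$ inside its branch. The set $S$ and the number $F=\nu((-\infty,X_2))$ depend only on the branch of $u_2$.

On the event defining $q_n$, up to the order of the neighbours, we have $X_1>X_2>\max(0,X_3,\dots,X_d)$ and $X_1\in S$. So
\[
q_n(\eps)\le d^2\,\E\big[\nu(S)F^{d-2}\big].
\]

Now consider the event that $X_1,X_3\in S$, that $X_3<X_1$, and that $X_j<X_2$ for $j\ge4$. It has probability $\frac12\E[\nu(S)^2F^{d-3}]$. On this event $Z(u_2,o)=X_1\in S$, but the edge $ou_2$ is not critical, since $X_2$ comes third at $o$. As $o$ is one of the two best neighbours of $u_2$, the vertex $u_2$ has only one critical edge. It is thus an endpoint of a maximal critical path with at least $n$ edges.

Such endpoints have density at most $2/n$, and each has at most two best neighbours. By mass transport, $\frac12\pi(d)\,\E[\nu(S)^2F^{d-3}]\le4/n$. The Cauchy-Schwarz inequality then gives
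\[
q_n(\eps)\le d^2\Big(\frac8{\pi(d)\,n}\Big)^{1/2}
\]
for every $\eps$. Letting $n\to\infty$, we conclude that $p=0$. \qed

\section{Discussion and open problems}\label{sec:disc}

\subsection{The single line on amenable graphs}

The exceptional case in Theorem~\ref{th:main} does occur on $\Z$. We expect that it does not occur on $\Z^d$ for $d\ge2$, but we have not proved this. What remains to be excluded there is one line of positive density. Our argument uses connectors between \emph{distinct} lines, in Lemma~\ref{lem:gain} and in the bound $R\ge1/(4\ell)$. Connectors joining points far apart on the same line become rare as their span grows, and they give no such bound. Newman and Stein met the same obstacle for the planar spin glass in~\cite{NS}.

\subsection{Exactly optimal matchings of finite graphs}

The first part of Theorem~\ref{th:finite} concerns matchings whose size is only asymptotically maximum. The proof of the second part shows that the exactly optimal matching converges too, whenever an almost maximum matching can be made maximum by changing a vanishing fraction of the edges. This is a global property of the graphs $G_n$, and we make no claim about sequences that lack it.

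\section{Proof of Proposition~\ref{prop:edmonds}}\label{sec:edmonds}

We round $x$ until its support has no cycles, contracting small odd sets whenever their constraints become equalities. Rounding to an acyclic support also appears in the work of Bowen, Kun and Sabok~\cite{BKS} on bipartite hyperfinite graphings.

Fix an integer $s\ge3$. A \emph{state} is an extension consisting of a function $X$ from the edges of $H$ to $[0,1]$, and a partition of the vertices of $H$ into connected odd \emph{clusters} of at most $s$ vertices, such that:
\begin{itemize}
\item[(a)] for each cluster $B$, the restriction of $X$ to the edges meeting $B$ is a convex combination of matchings that cover $B$ and contain exactly one edge of $\partial B$;
\item[(b)] $X(\partial U)\ge1$ for each connected odd union $U$ of clusters with at most $s$ vertices;
\item[(c)] the conditional expectation of $X$ given the original network is $x$.
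\end{itemize}
The function $x$ and the singletons form a state. The conditions are closed, so by (U2) some state maximises $\dens{X^2}$ minus the density of clusters. We fix such a state. For each cluster $B$ and each $f\in\partial B$ with $X(f)>0$, let $\nu_{B,f}$ be the law of the matching inside $B$ under the mixture in (a), conditioned on using $f$.

\emph{The inequality in \textup{(b)} is strict unless $U$ is a single cluster.} Suppose that $X(\partial U)=1$. Contract the clusters of $U$, and regard the edges of $\partial U$ as half-edges. By (a) and (b), $X$ is an Edmonds function on this finite graph. By Edmonds' theorem it is a mixture of perfect matchings. Each of them uses an odd number of edges of $\partial U$, and the average number is $1$, so each uses exactly one.

Filling in the clusters according to the laws $\nu_{B,f}$ shows that $U$ satisfies (a). If $U$ consisted of several clusters with positive probability, we could merge a family of such sets of positive density, by (U4). This would give a better state.

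\emph{The support is almost a forest.} Let $\Sigma$ be the graph whose vertices are the clusters, and whose edges are the edges of their boundaries with $X>0$. Suppose that $\Sigma$ has a non-zero balanced function $g$ of finite support.

Change $X$ by $\pm\tau g$ on $\Sigma$, with a fair random sign. Inside each cluster $B$, redefine $X$ as the mixture of the laws $\nu_{B,f}$ with the new coefficients. For small $\tau$ this preserves (a). It also preserves (b), because it affects only finitely many of the inequalities, and those that are not about a single cluster are strict. The change has mean zero, so it preserves (c) and increases the expected sum of $X^2$. Making such changes on a family of positive density whose members are far apart would give a better state. So no such $g$ exists.

By Lemma~\ref{lem:forest}, the infinite components of $\Sigma$ are trees without half-edges. Consider a finite component. If it has a vertex of degree one, the edge at this vertex has $X=1$, so the component is a single edge or a single half-edge. Otherwise all degrees are at least $2$, and there are at most as many edges as vertices. The component is then a cycle. This cycle is odd, since an even cycle carries a balanced function, and so $X=1/2$ on it. The union $U$ of its clusters is odd and has $X(\partial U)=0$. By (b), $U$ has more than $s$ vertices.

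\emph{Sampling.} In each odd cycle of $\Sigma$, cut a uniformly chosen edge into two half-edges. All components are now trees. In each tree, start from any cluster and let it select one of its edges according to $X$. Then proceed outwards. A cluster selects the edge towards the starting point if that edge has already been selected. Otherwise it selects one of its other edges, with probability proportional to $X$.

Every cluster thus selects an edge distributed according to $X$. On a finite subtree, a consistent family of selections $(f_B)$ has probability $\prod_BX(f_B)$, divided by $X(e)$ for each selected edge $e$ of the subtree, and by $1-X(e)$ for each unselected one. This does not depend on the starting point, so the construction is equivariant.

Fill in each cluster $B$ according to $\nu_{B,f_B}$, and discard the edges that were cut. We obtain a matching $P_s$ whose conditional expectation equals $X$, except on the cut edges. These have density at most $1/s$. By (c), the conditional expectation of $P_s$ given the original network tends to $x$ in $L^1$ as $s\to\infty$. By (U2), a limit point $P$ is a matching with conditional expectation $x$. It is perfect because $x(\partial v)=1$ for every $v$. \qed

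\end{document}
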